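\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A Short Proof of the Entropy Inequality for SRB-like Measures under a Dominated Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catsigeras, Cerminara and Enrich showed that, for a $C^1$ diffeomorphism with a dominated splitting $E\oplus F$, the entropy of each SRB-like measure is at least the integrated sum of its Lyapunov exponents along $F$. We give a short proof of this theorem. A Lipschitz estimate for projections to $F$ replaces the geometry of iterated discs, and a sum of products of conditional probabilities replaces Misiurewicz's entropy argument. The proof also gives the known large deviation bound and the known version over a compact invariant set.
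\end{abstract}

\section{Introduction}

The classical proofs of Pesin's Entropy Formula \cite{Pe,Ma} use H\"older continuity of the derivative. For $C^1$ diffeomorphisms, a dominated splitting can partly take its place. This note gives an elementary proof of the main result of \cite{CCE} in that direction.

Let $M$ be a compact connected Riemannian manifold without boundary, $m$ its normalized volume, and $f\in\Diff^1(M)$. Let $\mathcal P$ be the space of Borel probabilities on $M$, with any metric $\dist^*$ for the weak$^*$ topology, and let $\mathcal P_f$ be the closed subset of invariant ones. For $\mu\in\mathcal P_f$ we write $h_\mu(f)$ for the metric entropy and $\chi_1\ge\dots\ge\chi_{\dim M}$ for the Lyapunov exponents, which are defined $\mu$-a.e.

\medskip
\noindent\textsc{Ruelle's Inequality} \cite{Ru}. \emph{Every $\mu\in\mathcal P_f$ satisfies}
$$h_\mu(f)\le\int\sum_i\max\{\chi_i,0\}\,d\mu .$$
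The case of equality is called the \emph{Pesin Entropy Formula}.

\begin{definition}\em \textsc{(SRB-like measures \cite{CE})}
Put $\sigma_{n,x}=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$, and let $p\omega(x)\subset\mathcal P_f$ be the set of accumulation points of this sequence. A probability $\mu$ is \emph{SRB-like} if, for every $r>0$, the set
$$B_r(\mu)=\{x\in M:\ \dist^*(\nu,\mu)<r\ \text{ for some }\nu\in p\omega(x)\}$$
has positive $m$-measure. Such a measure is invariant, since $\mathcal P_f$ is closed.
\end{definition}

\begin{definition}\em \textsc{(Dominated splitting)}
A continuous $df$-invariant splitting $TM=E\oplus F$ into nonzero subbundles is \emph{dominated} if there are $C>0$ and $0<\lambda<1$ with
$$\|df^n|_{E_x}\|\,\|df^{-n}|_{F_{f^n(x)}}\|\le C\lambda^n\qquad(x\in M,\ n\ge1).$$
\end{definition}

Sun and Tian \cite{ST} obtained the following lower bound for invariant measures $\mu\ll m$. Catsigeras, Cerminara and Enrich proved it for SRB-like measures, which always exist \cite{CE} and may be singular.

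\begin{theorem}[\cite{CCE}]\label{main}
If $f\in\Diff^1(M)$ has a dominated splitting $TM=E\oplus F$, then every SRB-like measure $\mu$ satisfies
$$h_\mu(f)\ \ge\ \int\sum_{i=1}^{\dim F}\chi_i\,d\mu .$$
\end{theorem}

Together with Ruelle's Inequality this gives:

\begin{corollary}[\cite{CCE}]
If in addition $\chi_{\dim F}\ge0\ge\chi_{\dim F+1}$ holds $\mu$-a.e., then the Pesin Entropy Formula holds for $\mu$.
\end{corollary}

The proofs of Theorem \ref{main} known to us have a geometric half and an entropy half. In \cite{CCE}, the first half builds local foliations from Hadamard graphs, controls their iterates, and compares Jacobians along the leaves with Jacobians along $F$. The second adapts Misiurewicz's proof of the variational principle \cite{Mi}: it builds auxiliary atomic measures, cuts orbits into blocks in every possible phase, and uses the concavity of entropy.

The closest later arguments are those of Yang and Cao \cite{YC} and of Crovisier, Yang and Zhang \cite[Appendix A]{CYZ}. The former uses discs tangent to a cone field and limits of auxiliary measures. The latter treats splittings over a compact invariant set, and combines a volume estimate with a count of the orbit segments whose empirical measures are near $\mu$. Volume estimates on discs also underlie the work of Burguet \cite{Bu} on $C^\infty$ maps and the recent work of Bai, Lin and Tian \cite{BLT}, where asymptotic hyperbolicity assumptions replace domination.

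We keep this division, and the concluding Borel--Cantelli step of \cite{CCE}, and we simplify both halves.

\smallskip
\noindent$\bullet$ The geometric half is a volume bound for dynamical balls, of Bowen--Ruelle type \cite{BR}. As in \cite{Ma,ST}, we pass to an iterate, slice the ball parallel to $F$, and use the two-point estimate behind the graph transform. But we measure only the \emph{projection to $F$} of each iterated slice, and the two-point estimate already controls that volume. The slices are treated as arbitrary compact sets. No disc, tangent plane, area formula or distortion estimate for their iterates is needed.

\smallskip
\noindent$\bullet$ For the entropy half we take one function $u$, minus the logarithm of a conditional probability of $\mu$, and bound the integral of an exponential Birkhoff sum. No auxiliary measures are constructed and no orbits are counted. The device is the Markov approximation used by Algoet and Cover \cite{AC} to prove the Shannon--McMillan--Breiman Theorem. Here it is integrated against $m$ rather than $\mu$. It serves the same purpose as the counting in Bowen's estimate for quasi-regular points \cite{Bo}, and Markov approximations have also been used to study sets of generic points, for instance in \cite{FLM}.

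\smallskip
Thus the statements and the separate ingredients are known, and our contribution is the shorter proof assembled from them.

Section \ref{red} derives Theorem \ref{main} from two lemmas, which are proved in Sections \ref{secvol} and \ref{secent}. The Appendix, which is not needed for Theorem \ref{main}, shows that the same proof gives the extension in \cite{CYZ}.

\section{Reduction of the proof of Theorem \ref{main}}\label{red}

Write $k=\dim F$ and $S_nu=\sum_{j=0}^{n-1}u\circ f^j$, and consider the continuous function
$$\varphi(x)=\log\big|\det df|_{F_x}\big|.$$
Let $\mu\in\mathcal P_f$. By Oseledets' Theorem \cite{Os}, at $\mu$-almost every $x$ the exponents of $df$ are those of $df|_E$ together with those of $df|_F$, and the latter add up to $\lim\frac1n\log|\det df^n|_{F_x}|=\lim\frac1nS_n\varphi(x)$. Domination makes them the $k$ largest. Hence
\begin{equation}\label{exp}
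\int\sum_{i=1}^k\chi_i\,d\mu=\int\varphi\,d\mu .
\end{equation}
Put
$$\Delta(\mu)=\int\varphi\,d\mu-h_\mu(f),\qquad C_n(r)=\{x\in M:\ \dist^*(\sigma_{n,x},\mu)<r\}.$$
The next statement is the large deviation bound of \cite[Proposition 2.1]{CCE}.

\begin{proposition}\label{ld}
For every $\mu\in\mathcal P_f$ and $\varepsilon>0$ there are $r,K'>0$ such that
$$m(C_n(r))\le K'e^{-n(\Delta(\mu)-4\varepsilon)}\qquad(n\ge1).$$
\end{proposition}

\noindent\textsc{Proposition \ref{ld} implies Theorem \ref{main}.}
Suppose $\Delta(\mu)>0$ and take $\varepsilon<\Delta(\mu)/4$. Then $\sum_nm(C_n(r))<\infty$. Each point of $B_r(\mu)$ lies in infinitely many of the sets $C_n(r)$, so $m(B_r(\mu))=0$ by the Borel--Cantelli Lemma. Therefore every SRB-like measure has $\Delta(\mu)\le0$. By (\ref{exp}), this is the theorem. \hfill$\Box$

\medskip
We use the closed dynamical balls
$$B^n_\delta(x)=\{y\in M:\ \dist(f^j(x),f^j(y))\le\delta\ \text{ for }0\le j\le n\}.$$

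\begin{lemma}\label{lemvol} \textsc{(Volume of dynamical balls)}
For every $\varepsilon>0$ there are $\delta,K>0$ such that
$$m(B^n_\delta(x))\le Ke^{n\varepsilon-S_n\varphi(x)}\qquad(x\in M,\ n\ge1).$$
\end{lemma}

\begin{lemma}\label{lement} \textsc{(Entropy as an integral)}
Given $\mu\in\mathcal P_f$ and $\varepsilon,\delta>0$, there are a bounded Borel function $u$, a constant $L$, and finite Borel partitions $\beta_n$ of $M$, $n\ge1$, such that:

{\em\bf (i)} $\int u\,d\mu\le h_\mu(f)+\varepsilon$, and the map $\nu\in\mathcal P\mapsto\int u\,d\nu$ is continuous at $\mu$;

{\em\bf (ii)} $X\subset B^n_\delta(x)$ whenever $x\in X\in\beta_n$;

{\em\bf (iii)} $S_nu$ takes a single value $S_nu(X)$ on each $X\in\beta_n$, and
$$\sum_{X\in\beta_n}e^{-S_nu(X)}\le Le^{n\varepsilon}.$$
\end{lemma}

\noindent\textsc{Lemmas \ref{lemvol} and \ref{lement} imply Proposition \ref{ld}.}
Take $\delta,K$ from the first lemma and then $u,L,\beta_n$ from the second. For $x\in X\in\beta_n$, Lemma \ref{lemvol} and (ii) give $m(X)\,e^{S_n\varphi(x)}\le Ke^{n\varepsilon}$. Hence $\int_Xe^{S_n\varphi}\,dm\le Ke^{n\varepsilon}$, and (iii) yields
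\begin{equation}\label{key}
\int_Me^{S_n(\varphi-u)}\,dm=\sum_{X\in\beta_n}e^{-S_nu(X)}\int_Xe^{S_n\varphi}\,dm\le KLe^{2n\varepsilon}.
\end{equation}
By (i), there is $r>0$ such that $\int(\varphi-u)\,d\nu\ge\Delta(\mu)-2\varepsilon$ whenever $\dist^*(\nu,\mu)<r$. Taking $\nu=\sigma_{n,x}$, we get $S_n(\varphi-u)\ge n(\Delta(\mu)-2\varepsilon)$ on $C_n(r)$. Markov's inequality applied to (\ref{key}) gives the proposition, with $K'=KL$. \hfill$\Box$

\section{Proof of Lemma \ref{lemvol}}\label{secvol}

\textsc{Notation.} For $v\in T_xM$ write $v=v^E+v^F$ and $|v|=\max\{\|v^E\|,\|v^F\|\}$. This norm is uniformly equivalent to the Riemannian one. For $Z\subset T_xM$, let $Z^E$ and $Z^F$ be its two projections, and let $\vol$ be the Euclidean volume in $E_x$ or $F_x$.

Fix $N$ with $C\lambda^N<1/4$ and $2^k<e^{N\varepsilon}$. Put
$$g=f^N,\qquad A_x=dg|_{F_x},\qquad A'_x=dg|_{E_x},\qquad a_x=\|A_x^{-1}\|^{-1}.$$
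Since $|\det A_x|=e^{S_N\varphi(x)}$, the choice of $N$ gives
\begin{equation}\label{lin}
\|A'_x\|<\frac{a_x}4,\qquad \frac{2^k}{|\det A_x|}<e^{N\varepsilon-S_N\varphi(x)}.
\end{equation}
Let $D_x=\{y\in T_xM:\|y\|\le\delta\}$ and $G_x=\exp_{g(x)}^{-1}\circ\, g\circ\exp_x$. We take $\delta$ below the injectivity radius and so small that every $G_x$ is defined on $D_x$. The derivative of $G_x$ at $y$ is continuous in $(x,y)$ and equals $A'_x\oplus A_x$ at $y=0$. Also $\inf_xa_x>0$. So, by compactness and the mean value inequality, we can reduce $\delta$ until
\begin{equation}\label{mv}
\big|G_x(y)-G_x(z)-A'_xv^E-A_xv^F\big|\le\frac{a_x}4\,|v|,\qquad v=y-z,
\end{equation}
for all $x\in M$ and $y,z\in D_x$.

Call a compact set $Z\subset T_xM$ \emph{flat} if $\|v^E\|\le\|v^F\|$ for every difference $v$ of two points of $Z$.

\medskip
\noindent\textsc{Step 1.} \emph{If $Z\subset D_x$ is flat, then $G_x(Z)$ is flat and}
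\begin{equation}\label{step}
\vol(Z^F)\le e^{N\varepsilon-S_N\varphi(x)}\vol\big(G_x(Z)^F\big).
\end{equation}

Let $y,z\in Z$, $v=y-z$ and $w=G_x(y)-G_x(z)$. Then $|v|=\|v^F\|$, so (\ref{lin}) and (\ref{mv}) give
$$\|w^E\|\le\frac{a_x}2\|v^F\|,\qquad \|A_x^{-1}w^F-v^F\|\le\frac14\|v^F\|.$$
The second inequality implies
\begin{equation}\label{lip}
\|v^F\|\le2\,\|A_x^{-1}w^F\|.
\end{equation}
Thus $\|w^E\|\le a_x\|A_x^{-1}w^F\|\le\|w^F\|$, and $G_x(Z)$ is flat.

Inequality (\ref{lip}) also says that the rule $A_x^{-1}\big(G_x(y)^F\big)\mapsto y^F$, for $y\in Z$, is a well defined $2$-Lipschitz map from $A_x^{-1}\big(G_x(Z)^F\big)$ onto $Z^F$. A $2$-Lipschitz map between compact subsets of $\mathbb R^k$ multiplies volume by at most $2^k$ \cite[Sections 2.2 and 2.4]{EG}. Hence $\vol(Z^F)\le2^k|\det A_x|^{-1}\vol\big(G_x(Z)^F\big)$, and (\ref{step}) follows from (\ref{lin}).

\medskip
\noindent\textsc{Step 2.} Let $V$ bound $\vol(D_x^E)$ and $\vol(D_x^F)$ for all $x$. Fix $x$ and $n$, and let $\ell=\lfloor n/N\rfloor$. For $e\in E_x$, consider the slice
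$$Z_0=\exp_x^{-1}\big(B^n_\delta(x)\big)\cap(e+F_x).$$
It is flat, it is a translate of $Z_0^F$, and it is empty unless $e\in D_x^E$. Define $Z_{j+1}=G_{g^j(x)}(Z_j)$ for $0\le j<\ell$. By the definition of the dynamical ball, $Z_j\subset D_{g^j(x)}$ for $0\le j\le\ell$. Applying Step 1 $\ell$ times, we obtain
$$\vol(Z_0^F)\le e^{\ell N\varepsilon-S_{\ell N}\varphi(x)}\vol(Z_\ell^F)\le Ve^{N\max|\varphi|}\,e^{n\varepsilon-S_n\varphi(x)}.$$
Now integrate over $e\in D_x^E$. The volume on $T_xM$ is at most the product of the volumes on $E_x$ and $F_x$, and the density of $m$ in the charts $\exp_x|_{D_x}$ is bounded by a constant $J$ independent of $x$. Fubini's Theorem gives the lemma, with $K=JV^2e^{N\max|\varphi|}$. \hfill$\Box$

\section{Proof of Lemma \ref{lement}}\label{secent}

Cover $M$ by finitely many balls of radius less than $\delta/2$ with $\mu$-null boundaries. Making them disjoint gives a finite Borel partition $\alpha$ whose elements have diameter less than $\delta$ and $\mu$-null boundaries. For $a_0,\dots,a_j\in\alpha$ define the cylinder
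$$[a_0\dots a_j]=a_0\cap f^{-1}(a_1)\cap\dots\cap f^{-j}(a_j),$$
and let $H_j=-\sum\mu[a_0\dots a_j]\log\mu[a_0\dots a_j]$, summed over all words of length $j+1$. By the definition of entropy, $\lim H_j/j\le h_\mu(f)$. So we can fix $q\ge1$ with
$$H_q-H_{q-1}\le h_\mu(f)+\varepsilon .$$
Reading $0/0$ as $0$, put
$$p(a_0\dots a_q)=\frac{\mu[a_0\dots a_q]}{\mu[a_1\dots a_q]}+\frac{\varepsilon}{\#\alpha},\qquad u=-\log p(a_0\dots a_q)\ \text{ on }[a_0\dots a_q].$$
The second term of $p$ is there only to keep $u$ finite. Let $\beta_n$ consist of the nonempty cylinders $[a_0\dots a_{n+q-1}]$. Property (ii) holds because $n+q-1\ge n$.

\smallskip
\emph{Proof of} (i). Invariance gives $\sum_{a_0}\mu[a_0\dots a_q]=\mu[a_1\dots a_q]$. Summing over the cylinders of positive measure, we find
$$\int u\,d\mu\le-\sum\mu[a_0\dots a_q]\log\frac{\mu[a_0\dots a_q]}{\mu[a_1\dots a_q]}=H_q-H_{q-1}\le h_\mu(f)+\varepsilon .$$
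Every cylinder $X$ has $\mu(\partial X)=0$, so $\nu\mapsto\nu(X)$ is continuous at $\mu$ \cite[Theorem 2.1]{Bi}. Since $u$ is a finite linear combination of indicators of cylinders, $\nu\mapsto\int u\,d\nu$ is continuous at $\mu$ too.

\smallskip
\emph{Proof of} (iii). On $[a_0\dots a_{n+q-1}]$ we have
$$e^{-S_nu}=\prod_{j=0}^{n-1}p(a_j\dots a_{j+q}).$$
The sum of $p$ over its first letter is at most $1+\varepsilon\le e^\varepsilon$, whatever the other letters are. Sum the product over $a_0$, which occurs only in the first factor, then over $a_1$, and so on up to $a_{n-1}$. The result is at most $e^{n\varepsilon}$. There are $(\#\alpha)^q$ choices for the remaining letters, so (iii) holds with $L=(\#\alpha)^q$. \hfill$\Box$

\medskip
This completes the proof of Theorem \ref{main}.

\section{Appendix}

Here the splitting is given only over a compact invariant set. This covers the case of attractors noted in \cite{CCE}, and the last assertion below is \cite[Theorem F]{CYZ}.

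\begin{theorem}
Let $f\in\Diff^1(M)$, and let $\Lambda$ be a compact invariant set with a dominated splitting $T_\Lambda M=E\oplus F$ of constant dimensions. Put $W=\{x\in M:\omega(x)\subset\Lambda\}$. If $m(W\cap B_r(\mu))>0$ for every $r>0$, then
$$h_\mu(f)\ge\int\log\big|\det df|_F\big|\,d\mu .$$
In particular, for $m$-almost every $x\in W$, this inequality holds for all $\mu\in p\omega(x)$.
\end{theorem}

\noindent\emph{Proof:} The measure $\mu$ is a limit of invariant measures supported on $\Lambda$, so it is such a measure itself. Extend $\varphi$ continuously to $M$. Extend the splitting continuously, without requiring invariance, to a neighborhood of $\Lambda$. Suppose $\Delta(\mu)>0$, take $0<\varepsilon<\Delta(\mu)/4$, and choose $N$ and $g$ as in Section \ref{secvol}.

For $x$ near $\Lambda$, let $A'_x\colon E_x\to E_{g(x)}$ and $A_x\colon F_x\to F_{g(x)}$ be the diagonal blocks of the derivative of $g$ at $x$. On $\Lambda$ the other two blocks vanish and the strict inequalities (\ref{lin}) hold. Hence there is a compact neighborhood $U$ of $\Lambda$ on which $A_x$ is invertible, (\ref{lin}) holds, and the derivative differs from $A'_x\oplus A_x$ by at most $a_x/8$ in the operator norm induced by $|\cdot|$. For small $\delta$, (\ref{mv}) then holds for all $x\in U$.

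Steps 1 and 2 use the dynamics only through (\ref{lin}) and (\ref{mv}). They therefore prove Lemma \ref{lemvol} for $x\in U_n=\bigcap_{j=0}^nf^{-j}(U)$. Lemma \ref{lement} does not involve the splitting. So (\ref{key}) holds with the integrals restricted to $U_n$, and $\sum_nm(U_n\cap C_n(r))<\infty$ for some $r>0$. By the Borel--Cantelli Lemma, the set $Q=B_r(\mu)\cap\bigcap_nU_n$ is $m$-null. Every point of $W\cap B_r(\mu)$ has a forward iterate in $Q$, and $f^{-1}$ preserves null sets. Thus $m(W\cap B_r(\mu))=0$, contrary to the hypothesis.

Finally, since $\mathcal P$ is second countable, the measures that fail the hypothesis are covered by countably many open balls, with centers $\mu_i$ and radii $r_i$, such that $m(W\cap B_{r_i}(\mu_i))=0$. If $x\in W$ avoids these null sets, then every measure in $p\omega(x)$ satisfies the hypothesis. \hfill$\Box$

\end{document}
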